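# The Schwarz lemma for locally univalent meromorphic functions follows from the classical one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournier, Kraus and Roth found the sharp bounds for $f^\sharp(0)$, and all extremal functions, among meromorphic functions on the unit disk with spherical derivative $f^\sharp\ge c>0$. We prove their theorem in a few lines by applying the classical Schwarz lemma to $c(z^2+f^2)/f'$. Two independent supplements give short proofs of their off-centre estimates, in a stronger form, and of their boundary rigidity theorem.

## 1. The theorem and previous work

Let $\mathbb D$ be the unit disk. For $c>0$, let $\mathcal F_c$ be the set of meromorphic functions $f$ on $\mathbb D$ with

$$f^\sharp:=\frac{|f'|}{1+|f|^2}\ge c\quad\text{on }\mathbb D .$$

The rigid motions of the Riemann sphere are the Möbius maps given by unitary matrices. They act transitively, include the rotations about $0$, and satisfy $(T\circ f)^\sharp=f^\sharp$.

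**Theorem 1** (Fournier–Kraus–Roth [FKR, Theorem 1.1]). *Let $f\in\mathcal F_c$. Then*

- *(a) $c\le 1/2$;*
- *(b) $f^\sharp(0)\le a_+:=\dfrac{1+\sqrt{1-4c^2}}{2c}$;*
- *(c) $f^\sharp(0)\ge a_-:=\dfrac{1-\sqrt{1-4c^2}}{2c}$.*

*Equality holds in (b), respectively (c), if and only if $f(z)=T(\eta z)$ with $T$ a rigid motion and $|\eta|=a_+$, respectively $|\eta|=a_-$. All these functions belong to $\mathcal F_c$. In the equality case of (a), the class $\mathcal F_{1/2}$ is exactly the set of rigid motions.*

**Known proofs.** Part (a) and its equality case are due to Grahl and Nevo [GN]. They apply the maximum principle to $f/(zf')$, following an idea of Fournier and Ruscheweyh [FR]; see also [St] and [GKR, Remark 1]. When $f(0)=0$, that function equals $1$ at the origin whatever $f'(0)$ is, so the argument does not give (b) or (c). Steinmetz [St] used linear differential equations to prove $f^\sharp(z)\le c^{-1}(1-|z|^2)^{-2}$, which is not sharp.

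The only proof of the whole theorem that I know of is the one in [FKR]. It uses Liouville's equation to show that $\log f^\sharp$ and the auxiliary functions

$$v_r(z)=\log\frac{|f'(z)|}{1+|rf(z)/z|^2},\qquad 0<r\le 1,$$

are superharmonic. It then compares their infima by the minimum principle and lets $r\to1$. The equality case uses the strong minimum principle and the formula for $\Delta v_1$.

**What is new.** Section 2 proves Theorem 1, with all equality cases, from one bounded holomorphic function. It needs no Laplacian, superharmonic function, Schwarzian derivative or family of comparison functions. The equality case is a comparison of one Taylor coefficient. Using a holomorphic test function is in the spirit of [FR, GN], and ours is a holomorphic counterpart of $e^{-v_1}$.

Sections 3 and 4 are not needed for Theorem 1. They cover the other three theorems in the introduction of [FKR]. Section 3 proves one inequality that strengthens both Theorems 1.2 and 1.3 there. Section 4 proves Theorem 1.4 there without the Gidas–Ni–Nirenberg theorem.

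## 2. Proof of Theorem 1

We use Schwarz's lemma for a double zero: *if $\varphi$ is holomorphic on $\mathbb D$, $|\varphi|\le1$ and $\varphi(z)=\lambda z^2+O(z^3)$, then $|\lambda|\le1$, with equality only if $\varphi(z)=\lambda z^2$.* This is the usual lemma, applied first to $\varphi$ and then to $\varphi(z)/z$.

Put $a=f^\sharp(0)>0$. After a rigid motion we may assume $f(z)=az+O(z^2)$.

**The inequalities.** Let

$$\varphi(z)=c\,\frac{z^2+f(z)^2}{f'(z)}=c\Big(a+\frac1a\Big)z^2+O(z^3).$$

Away from the poles of $f$ we have $|\varphi|\le c/f^\sharp\le 1$. So the singularities of $\varphi$ are removable, and Schwarz's lemma gives

$$c\Big(a+\frac1a\Big)\le 1. \tag{1}$$

This says $ca^2-a+c\le0$. Hence $1-4c^2\ge0$ and $a_-\le a\le a_+$, which proves (a), (b) and (c).

**Equality.** Equality in (a), (b) or (c) makes $a$ one of the roots $a_\pm$, both of which equal $1$ in case (a). Then (1) is an equality, so $\varphi(z)=z^2$, that is,

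$$f'(z)=c+c\,\big(f(z)/z\big)^2 .$$

Suppose that $f(z)=az+bz^n+O(z^{n+1})$ with $b\ne0$ and $n\ge2$. The coefficients of $z^{n-1}$ give $nb=2cab$. Thus $n=2ca<2$ by (1), a contradiction. Hence $f(z)=az$.

Conversely, let $f(z)=T(\eta z)$ with $|\eta|=a_\pm$. Then $f^\sharp(z)=|\eta|/(1+|\eta z|^2)$ has value $a_\pm$ at $0$ and infimum $a_\pm/(1+a_\pm^2)=c$ on $\mathbb D$. For $c=1/2$ these functions are exactly the rigid motions. ∎

**Remark.** The proof in [FKR] also bounds $a=f^\sharp(z_0)$ at any $z_0\in\mathbb D$, and so does this one. Normalize $f(z_0)=0$ and $f'(z_0)=a$, and put $S(z)=(z+z_0)/(1+\bar z_0z)$. Schwarz's lemma for $c\,\big(z^2+(f\circ S)^2\big)/(f'\circ S)$ gives

$$c(1-|z_0|^2)^2a^2-a+c\le0. \tag{2}$$

Solving for $a$ gives the two bounds of [FKR, Theorem 1.2].

## 3. Supplement: a stronger estimate away from the origin

Both supplements use the representation employed by Steinmetz [St], which can be obtained directly. Let $f$ be meromorphic and locally univalent on $\mathbb D$; equivalently, $f^\sharp>0$. Then $1/f'$ is holomorphic, and its zeros are double zeros at the simple poles of $f$. Since $\mathbb D$ is simply connected, $1/f'=q^2$ with $q$ holomorphic. The function $p=fq$ is also holomorphic, and

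$$|p|^2+|q|^2=\frac1{f^\sharp},\qquad p'q-pq'=1,\qquad p''q=pq''. \tag{3}$$

The third identity is the derivative of the second.

**Theorem 2.** *Let $f\in\mathcal F_c$ and $z_0\in\mathbb D$. Put $a=f^\sharp(z_0)$, $t=|z_0|$ and $s=1-t^2$. Then, for every real $x$,*

$$\frac1a+\big(1+(t+x)^2\big)s^2a\le\frac{1+x^2}{c}. \tag{4}$$

*Proof.* After rotating the disk and the sphere, assume $z_0=t$ and $f(t)=0$. By (3),

$$p(t)=p''(t)=0,\qquad |q(t)|^2=1/a,\qquad |p'(t)|^2=a.$$

With $S(z)=(z+t)/(1+tz)=t+s(z-tz^2)+O(z^3)$, define

$$\begin{aligned}
P(z)&=(1-xz)\,p(S(z))=s\,p'(t)\big(z-(t+x)z^2\big)+O(z^3),\\
Q(z)&=(1-xz)\,q(S(z))=q(t)+O(z).
\end{aligned}$$

By (3), $|P|^2+|Q|^2\le|1-xz|^2/c$. Average this over $|z|=r$ and apply Parseval's identity. Keeping only the three displayed coefficients and letting $r\to1$ gives (4). ∎

Two choices of $x$ recover the estimates of [FKR].

**The choice $x=0$.** Since $a\ge c$, (4) gives

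$$cs^2a^2-a+c\le-ct^2s^2a^2\le-c^3t^2s^2 .$$

For $z_0\ne0$, the value $a$ therefore stays a positive distance from both roots of the quadratic in (2), uniformly over $\mathcal F_c$. Together with Theorem 1, this shows that the bounds from (2) are sharp exactly when $z_0=0$. That is the remaining assertion of [FKR, Theorem 1.2].

**The choice $x=(\sqrt{4+t^2}-t)/2$.** Here $t+x=1/x$. Dropping the positive term $1/a$ from (4) gives $s^2a<x^2/c$, that is,

$$f^\sharp(z_0)<\left(\frac{\sqrt{4+|z_0|^2}-|z_0|}{2}\right)^2\frac1{c(1-|z_0|^2)^2}.$$

This is [FKR, Theorem 1.3], with strict inequality.

## 4. Supplement: boundary rigidity

**Theorem 3** ([FKR, Theorem 1.4]). *Let $f$ be meromorphic and locally univalent on $\mathbb D$ with $f(0)=0$. Suppose that $f^\sharp(z)\to c>0$ as $z\to\xi$, for every $\xi\in\partial\mathbb D$. Then $f(z)=\eta z$ for some $\eta\in\mathbb C$.*

This theorem answered a question of Kühnau. The proof in [FKR] combines a nonlinear reflection principle, the symmetry theorem of Gidas, Ni and Nirenberg [GNN], and an analysis of the radial differential equation.

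We replace these by a gradient bound and the Pohozaev-type identity (7) below. The idea of deriving planar symmetry from Pohozaev's identity appears in work of Lions [L], who combines it with the isoperimetric inequality. For a related classification under a nonlinear Robin boundary condition, see [DHP].

*Proof.* With $p,q$ as in (3), write

$$W=(p,q)=\sum_{n\ge0}W_nz^n,\quad W_n\in\mathbb C^2,\qquad \rho=|W|^2=1/f^\sharp .$$

The function $\rho$ extends continuously to $\overline{\mathbb D}$ with boundary value $1/c$. So it lies between two positive constants. Below, $C$ denotes constants depending only on $f$, and $M_r$ denotes the mean over $|z|=r$.

*Step 1: a gradient bound.* We have $\rho_z=\langle W',W\rangle$ and $\rho_{z\bar z}=|W'|^2$. Lagrange's identity and (3) give

$$\rho\,|W'|^2=|\rho_z|^2+1. \tag{5}$$

Hence $\Delta\log\rho=4/\rho^2$, which is bounded. Since $\log(c\rho)$ vanishes on the circle, it is the Green potential

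$$\log\big(c\rho(z)\big)=\frac2\pi\int_{\mathbb D}\log\left|\frac{z-w}{1-\bar wz}\right|\frac{dA(w)}{\rho(w)^2}.$$

The $z$-gradient of the logarithmic kernel has length at most $2/|z-w|$, whose integral over $\mathbb D$ is bounded uniformly in $z$. Thus $\nabla\rho$ is bounded, and by (5) so is $W'$. Consequently

$$|\rho(z)-1/c|\le C(1-|z|),\qquad \sum_n n^2|W_n|^2<\infty. \tag{6}$$

*Step 2: $W$ is affine.* By (3), $p$ and $q$ have no common zero, so $h=p''/p=q''/q$ is holomorphic and $W''=hW$. The mean value property gives $M_r(z^2h)=0$. By Parseval's identity,

$$E(r):=\sum_{n\ge2}n(n-1)|W_n|^2r^{2n}=M_r\langle z^2W'',W\rangle=M_r\big(z^2h\,(\rho-1/c)\big). \tag{7}$$

Now $|h|=|W''|/\sqrt\rho\le C|W''|$. So (6) and the Cauchy–Schwarz inequality give

$$E(r)^2\le C(1-r)^2M_r\big(|z^2W''|^2\big)\le C\sum_n n^2|W_n|^2\big(n(1-r)r^n\big)^2 .$$

Each factor $n(1-r)r^n$ is at most $1$ and tends to $0$ as $r\to1$. By (6) and dominated convergence, $E(r)\to0$. But $E$ is a power series with nonnegative coefficients, so $W_n=0$ for all $n\ge2$.

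*Step 3: conclusion.* Since $|W_0+W_1z|^2$ is constant on $|z|=1$, we have $\langle W_1,W_0\rangle=0$. Here $W_0=(0,q(0))$ with $q(0)\ne0$, so $q'(0)=0$. Thus $q$ is constant, $p(z)=p'(0)z$, and $f=p/q$ has the form $\eta z$. ∎
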